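\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\def\Om{\Omega}
\def\pom{\partial\Omega}
\def\p{\partial}
\def\eps{\varepsilon}
\def\I{\mathcal I}
\def\cH{\mathcal H}
\def\cQ{\mathcal Q}
\def\cP{\mathcal P}
\def\cG{\mathcal G}

\begin{document}

\title[Optimal number and location of peaks]
{Optimal number and location of peaks for the Neumann problem of the $p$-Laplace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\R^n$ be a bounded $C^2$ domain, let $p>1$, and let $q>p$ be subcritical.
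We prove that for small $\eps$ the Neumann problem for
$$-\eps^p\Delta_p u=u^{q-1}-u^{p-1}\ \ \text{in}\ \Om$$
has a solution with $k$ interior peaks and $l$ boundary peaks whenever
$k\le c_0|\Om|\eps^{-n}$ and $l\le c_0|\pom|\eps^{1-n}$, with $c_0$ independent of $\Om$.
Both orders are optimal. At low density we also locate the peaks, in terms of densest sphere
packings and of the sublevel sets of the mean curvature.
The proof uses a penalized minimax principle whose inner problem has exactly one critical point.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of singularly perturbed elliptic equations often consist of narrow peaks.
It is natural to ask how many peaks a solution can carry, and where they sit.
In this paper we study both questions for the problem
\beq\label{NP}
\begin{split}
-\eps^p\Delta_p u&=u^{q-1}-u^{p-1},\quad u>0\ \ \text{in}\ \Om,\\
u_\nu&=0\ \ \text{on}\ \pom .
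\end{split}
\eeq
Here $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $\Om$ is a bounded $C^2$ domain in $\R^n$, $n\ge2$,
and $1<p<q<p^*$, where $p^*=\frac{np}{n-p}$ if $p<n$ and $p^*=\infty$ if $p\ge n$.

For $p=2$ the subject goes back to Lin, Ni and Takagi \cite{LNT,NT}. The least energy solution has one peak,
near a maximum point of the mean curvature of $\pom$.
Solutions with a fixed number of boundary peaks were constructed in \cite{DY,GWW}; in \cite{GWW} the peaks gather at a local minimum of the mean curvature.
Gui and Wei obtained any fixed number of interior peaks, which are governed by a sphere packing problem \cite{GW99},
and then any fixed numbers of peaks of both kinds \cite{GW00}.
Lin, Ni and Wei \cite{LNW} allowed up to $c(\eps|\log\eps|)^{-n}$ interior peaks, and
Ao, Wei and Zeng \cite{AWZ} reached the optimal order $c\,\eps^{-n}$.
The last two papers use the Liapunov--Schmidt reduction, and their solutions have no boundary peaks.

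Much less is known for $p\neq2$. Least energy solutions were studied in \cite{LZ07}.
Wang and Zhang \cite{WZ} recently proposed a minimax principle on a set of peak functions.
Their main theorem states that for $1<p<n$ and {\it fixed} $k,l$, problem \eqref{NP} has a solution with
$k$ interior and $l$ boundary peaks if $\eps$ is small, depending on $k$ and $l$.

We show that $k$ and $l$ may both grow at the largest possible rate, for every $p>1$.
Let $w$ be a radial least energy solution (see \S\ref{S2.1}) of
\beq\label{GS}
-\Delta_pw=w^{q-1}-w^{p-1}\ \ \text{in}\ \R^n .
\eeq

\begin{theorem}\label{T1.1}
For every $\eta\in(0,1)$ there are positive constants $c_0=c_0(n,p,q,\eta)$ and $\eps_0=\eps_0(n,p,q,\eta,\Om)$
with the following property. If $0<\eps<\eps_0$ and the integers $k,l\ge0$ satisfy $k+l\ge1$ and
\beq\label{kl}
k\le c_0|\Om|\,\eps^{-n},\qquad l\le c_0|\pom|\,\eps^{1-n},
\eeq
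then there are a weak solution $u\in C^1(\overline\Om)$ of \eqref{NP} and points
$P_1,\dots,P_k\in\Om$, $Q_1,\dots,Q_l\in\pom$ such that
\beq\label{shape}
\Big\|u-\sum_{i=1}^kw\Big(\frac{\cdot-P_i}{\eps}\Big)-\sum_{j=1}^lw\Big(\frac{\cdot-Q_j}{\eps}\Big)\Big\|_{L^\infty(\Om)}\le\eta .
\eeq
The mutual distances of these $k+l$ points, and the distances from the $P_i$ to $\pom$, are at least $\eps/\eta$.
\end{theorem}

The powers of $\eps$ in \eqref{kl} are optimal, because $\Om$ has room for only $O(\eps^{-n})$ points at mutual distance $\eps$,
and $\pom$ for only $O(\eps^{1-n})$.
As far as we know, the range of $l$ is new even for $p=2$.
For small $\eta$ the function $u$ determines $k$ and $l$. Hence \eqref{NP} has at least $c\,\eps^{1-2n}$ solutions,
to be compared with the $c\,\eps^{-n}$ solutions of \cite{AWZ} for $p=2$.
As in \cite{WZ}, peaks are understood in the sense of a uniform approximation such as \eqref{shape}.
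We make no claim about the number of local maxima inside one peak.

The next two theorems describe the solutions constructed for Theorem \ref{T1.1}, with $\eta$ fixed,
along a sequence $\eps\to0$ on which $k$ and $l$ may vary subject to \eqref{kl}. Set
$$\varrho(P_1,\dots,P_k)=\min\Big\{\min_i\dist(P_i,\pom),\ \min_{i\ne j}\tfrac12|P_i-P_j|\Big\}.$$
Its maximum $\varrho_k$ is the largest common radius of $k$ disjoint balls in $\Om$.

\begin{theorem}\label{T1.2}
Assume that $k\ge1$, that $k\eps^n\to0$, and that either $l=0$ or $k\to\infty$. Then
$$\varrho(P_1,\dots,P_k)/\varrho_k\to1 .$$
If $k\to\infty$, then $\frac1k\sum\delta_{P_i}$ converges weakly to the normalized Lebesgue measure on $\Om$.
\end{theorem}

Ao, Wei and Zeng \cite[Remark 1.2]{AWZ} expected, for $p=2$, that many interior peaks should approach sphere packing positions
and spread like Lebesgue measure. Theorem \ref{T1.2} proves this for our solutions in the whole range $k=o(\eps^{-n})$.

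On the boundary, packing competes with curvature. Let $H$ be the mean curvature of $\pom$, equal to $1$ for the unit ball.
Let $\Theta_d$ be the number of centres per unit volume in a densest packing of $\R^d$ by unit balls. Put
$$\gamma=(p-1)^{-1/p},\qquad r_\eps=\frac{\eps|\log\eps|}{p\gamma},\qquad
H_t=\inf\big\{s:\ |\{H<s\}|>t\big\}.$$

\begin{theorem}\label{T1.3}
Assume that $l\ge1$, $l\eps^{n-1}\to0$, $k(\eps|\log\eps|)^n\to0$, and
$l\,r_\eps^{n-1}/\Theta_{n-1}\to t\in[0,\infty]$.
\begin{itemize}
\item[(i)] If $t<|\pom|$, then
$$\max_jH(Q_j)\le H_t+o(1),\qquad |Q_i-Q_j|\ge(2-o(1))r_\eps\ \ (i\ne j).$$
In particular, if $t=0$ then $\max_jH(Q_j)\to\min H$.
If $t>0$ and $|\{H=H_t\}|=0$, then $\frac1l\sum\delta_{Q_j}$ converges weakly to the normalized area measure on $\{H\le H_t\}$.
\item[(ii)] If $t\ge|\pom|$, then
$$\min_{i\ne j}|Q_i-Q_j|=(2+o(1))\big(\Theta_{n-1}|\pom|/l\big)^{1/(n-1)},$$
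and $\frac1l\sum\delta_{Q_j}$ converges weakly to the normalized area measure on $\pom$.
\end{itemize}
\end{theorem}

Thus the boundary peaks first gather where $H$ is least, and fill its sublevel sets as their number grows.
The case $t=0$ includes fixed $k$ and $l$, and gives the behaviour predicted in \cite[\S3.2]{WZ} for one boundary peak.

Our proof uses no result of \cite{WZ}, but it shares the plan of that paper: minimize over functions,
then maximize over the positions and heights of the peaks.
A max-min scheme with local barycentres was introduced earlier by Cerami, Passaseo and Solimini \cite{CPS} for scalar field equations.
Comparing the levels for $N$ and $N+1$ peaks is an idea of \cite{CPS} and \cite{AWZ}, and adding a peak by a pointwise maximum is taken from \cite{CPS}.
We truncate the nonlinearity in the manner of del Pino and Felmer \cite{dPF}.
The main new step is Theorem \ref{T4.1}. It says that the inner problem has a unique critical point, however many peaks there are,
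although $\Delta_p$ is degenerate or singular at the top of each peak.
For this we need the nondegeneracy of $w$, which is the kind of information on the linearized operator described in \cite{WZ} as missing.
We prove it by adapting the oscillation argument used in \cite{CGNT,FLS} to weighted spaces like those of \cite{DS}.
See \cite{AP,PV} for related results in a ball and for the critical exponent.

Section \ref{S2} sets up the notation for peaks. Section \ref{S3} states the minimax principle and studies the linearization at $w$.
Section \ref{S4} solves the inner problem, and Section \ref{S5} estimates the effect of removing or inserting a peak.
Theorem \ref{T1.1} is proved in Section \ref{S6}, and Theorems \ref{T1.2} and \ref{T1.3} in Section \ref{S7}.

\section{Peak configurations}\label{S2}

We work in the dilated domain $D=\Om/\eps$, where \eqref{NP} reads
\beq\label{NPD}
-\Delta_pu+g(u)=0,\ \ u>0\ \ \text{in}\ D,\qquad u_\nu=0\ \ \text{on}\ \p D,
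\eeq
with $g(t)=t^{p-1}-t^{q-1}$. For $u\ge0$ let
$$E_U(u)=\int_U\Big(\frac1p|\nabla u|^p+G(u)\Big),\qquad G(t)=\frac{t^p}p-\frac{t^q}q,\qquad E=E_D .$$
Equations and differential inequalities in $D$ are meant weakly and include the Neumann condition;
that is, test functions need not vanish on $\p D$.
The constants $c,C>0$ never depend on $\eps$ or on the number of peaks.

\subsection{The ground state}\label{S2.1}
By Schwarz symmetrization, the quotient
\beq\label{quot}
\int_{\R^n}(|\nabla u|^p+|u|^p)\Big/\Big(\int_{\R^n}|u|^q\Big)^{p/q}
\eeq
has a nonnegative, radial, nonincreasing minimizer in $W^{1,p}(\R^n)$.
We fix one, called $w$, normalized so that it solves \eqref{GS}. It is positive and of class $C^1$ \cite{To,Va}.
It is unique if $p<n$ \cite{ST}, but we do not use this. We write $w(y)=w(r)$ with $r=|y|$, and
$$m(a)=E_{\R^n}(aw)=\Big(\frac{a^p}p-\frac{a^q}q\Big)\int_{\R^n} w^q,\qquad m=m(1).$$
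Note that $m(a)\le m-c(a-1)^2$ for $|a-1|\le\frac12$.
The following facts are elementary; see \cite{LZ05} for sharper decay.

\begin{lemma}\label{L2.1}
We have $w(0)>1$, and $w$ is smooth with $w'<0$ for $r>0$.
As $r\to0$, $|w'|^{p-1}$ is comparable to $r$ and $|w''|\le C|w'|/r$.
As $r\to\infty$, $w'/w\to-\gamma$ and $|w''|\le Cw$. Moreover
\beq\label{beta}
\beta:=\frac{|S^{n-2}|}{n+1}\int_0^\infty|w'|^pr^ndr=\frac{|S^{n-2}|}2\int_0^\infty\Big(\frac1p|w'|^p+G(w)\Big)r^ndr .
\eeq
\end{lemma}

\begin{proof}
The equation gives
\beq\label{ode}
r^{n-1}|w'|^{p-1}=-\int_0^rs^{n-1}g(w)\,ds .
\eeq
The function $K=\frac{p-1}p|w'|^p-G(w)$ is integrable at infinity and satisfies $K'=-\frac{n-1}r|w'|^p$, so $K\ge0$.
If $w'(r_0)=0$, then $G(w(r_0))\le0$ and hence $w(r_0)>1$.
This applies to $r_0=0$, and it contradicts \eqref{ode} if $r_0>0$.
The statements near $0$ follow from \eqref{ode} and its derivative.

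The function $z=(|w'|/w)^{p-1}$ is positive and finite on $(0,\infty)$, and
$$z'=(p-1)z^{p/(p-1)}-1-\tfrac{n-1}rz+w^{q-p}.$$
Let $s>0$. If $z>\gamma^{p-1}+s$ at a sufficiently large $r$, then $z$ blows up at a finite radius.
If $z<\gamma^{p-1}-s$ at a sufficiently large $r$, then $z$ reaches $0$.
Hence $z\to\gamma^{p-1}$, and the equation gives $|w''|\le Cw$ for large $r$.
Finally, integration by parts gives $\int Kr^n=\frac{n-1}{n+1}\int|w'|^pr^n$.
Since $\frac1p|w'|^p+G(w)=|w'|^p-K$, we obtain \eqref{beta}.
\end{proof}

Define $t_0$ and $L_0$ by $t_0^{q-p}=\frac{p-1}{2(q-1)}$ and $w(L_0)=t_0/2$. For $0<t\le t_0$ we have
\beq\label{t0}
g'(t)\ge\tfrac{p-1}2t^{p-2},\qquad t^{q-1}\le\tfrac12t^{p-1},\qquad G(t)\ge\tfrac1{2p}t^p .
\eeq

\subsection{Flat domains}\label{S2.2}
A domain $D$ is {\it $\sigma$-flat} if each $x\in\p D$ is the origin of orthonormal coordinates $y=(y',y_n)$ in which
$$D\cap B_{1/\sigma}=\{y_n>\varphi(y')\}\cap B_{1/\sigma},$$
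where $\varphi\in C^2(\R^{n-1})$, $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla^2\varphi|\le\sigma$.
We always use these coordinates at a boundary point.
The domain $\Om/\eps$ is $\sigma$-flat with $\sigma=C_\Om\eps$, and $\R^n$ is $\sigma$-flat for all $\sigma$.
We use two standard local estimates, valid for $\sigma\le\frac1{10}$ and $y\in\overline D$.

\begin{itemize}
\item[(R1)] If $-\Delta_pu=\Phi$ and $|u|+|\Phi|\le M$ in $D\cap B_2(y)$, then
$\|u\|_{C^{1,\alpha}(\overline D\cap B_1(y))}\le C$, where $\alpha,C>0$ depend only on $n,p,M$ \cite{To,Li}.
\item[(R2)] If $u\ge0$ is continuous and $\Delta_pu\ge0$ in $D\cap B_2(y)$, then
$u(y)^\mu\le C(n,p,\mu)\int_{D\cap B_2(y)}u^\mu$ for each $\mu>0$.
\end{itemize}
Estimate (R2) is the local maximum principle \cite{Tr}, applied after flattening and even reflection,
with the exponent lowered by the usual interpolation.

\subsection{Admissible configurations}\label{S2.3}
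Write $d_x=\dist(x,\p D)$.

\begin{definition}
A configuration is a finite family $\Lambda=\{(x_i,a_i)\}$ of peaks, with $x_i\in\overline D$ and $a_i>0$.
It is $(R,\tau)$-admissible if
\beq\label{adm}
|x_i-x_j|\ge2R\ \ (i\ne j),\qquad d_{x_i}\ge R\ \ \text{if}\ x_i\in D,\qquad|a_i-1|\le\tau .
\eeq
\end{definition}

We write $X_\Lambda=\{x_i\}$, $w_i=w(\cdot-x_i)$ and $W_\Lambda=\max_iw_i$, with $W_\emptyset=0$.
The set of admissible configurations with $k$ points in $D$ and $l$ points on $\p D$ is denoted by $\cG_{k,l}$.
It is compact if $D$ is bounded.

\subsection{Local moments}\label{S2.4}
Let $L\ge L_0+2$ be a constant, to be fixed in Lemma \ref{L3.3}.
Let $\psi$ be the product of $w^{q-1}$ and a smooth radial cut-off function, with values in $[0,1]$,
equal to $1$ in $B_{L-2}$ and to $0$ outside $B_{L-1}$. Set
$$\Psi(y)=\Psi^L(y)=\psi(y)\,(1,y)\in\R^{1+n},\qquad\text{so that}\ \ |\Psi|\le Lw^{q-1}.$$
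For $x\in D$ let $\theta_x=1$ and $T_x=\R^n$. For $x\in\p D$ let $\theta_x=\frac12$ and let $T_x$ be the tangent space of $\p D$.
Let $\Pi_x$ be the orthogonal projection of $\R^{1+n}$ onto $\R\times T_x$, and define
$$\Psi_x(y)=\Pi_x\Psi(y-x),\qquad
Z(u;x,a)=\frac1{\theta_x}\int_D\big(u(y)-aw(y-x)\big)\Psi_x(y)\,dy .$$
The equation $Z=0$ says that $u$ and $aw(\cdot-x)$ have the same weighted mass near $x$, and the same mass centre in the directions of $T_x$.

\section{A penalized minimax principle}\label{S3}

\subsection{The minimax principle}\label{S3.1}
Throughout, $D$ is $\sigma$-flat and is either bounded or equal to $\R^n$, $\Lambda$ is $(R,\tau)$-admissible,
$\delta$ is a further parameter, and
\beq\label{basic}
\sigma\le\tfrac1{10},\qquad R\ge L+3,\qquad0<\tau\le\tfrac12,\qquad0\le\delta\le\tfrac12w(L).
\eeq
For $y\in D$ consider the interval
$$J(y)=\begin{cases}[w_i(y)-\delta,\ w_i(y)+\delta]&\text{if }y\in B_L(x_i),\\ [0,t_0]&\text{if }y\notin\bigcup_iB_L(x_i).\end{cases}$$
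Let $f_\Lambda(y,t)=\bar t^{\,q-1}$, where $\bar t$ is the point of $J(y)$ nearest to $t\in\R$.
Let $F_\Lambda(y,\cdot)$ be the primitive of $f_\Lambda(y,\cdot)$ that equals $t^q/q$ on $J(y)$. By \eqref{t0},
\beq\label{mono}
t\mapsto|t|^{p-2}t-f_\Lambda(y,t)\ \text{ is strictly increasing if }\ y\notin\textstyle\bigcup_iB_L(x_i).
\eeq
With $\kappa=2^{1-q}L^{-2}$, define a convex $C^1$ function on $\R^{1+n}$ by
$$h(z)=\tfrac L2|z|^2\ \ \text{if}\ |z|\le\kappa,\qquad h(z)=L\kappa\big(|z|-\tfrac\kappa2\big)\ \ \text{if}\ |z|\ge\kappa .$$
Then $\nabla h(z)$ is a positive multiple of $z$, and $|\nabla h|\le L\kappa$. For $u\in W^{1,p}(D)$ set
\begin{align*}
\cP_\Lambda(u)&=\sum_i\theta_{x_i}h\big(Z(u;x_i,a_i)\big),\\
\I_\Lambda(u)&=\int_D\Big(\frac1p|\nabla u|^p+\frac1p|u|^p-F_\Lambda(y,u)\Big)+\cP_\Lambda(u).
\end{align*}
The truncation is inactive near $W_\Lambda$:
\beq\label{inact}
\I_\Lambda(u)=E(u)+\cP_\Lambda(u)\qquad\text{if }u\ge0\text{ and }|u-W_\Lambda|\le\delta\text{ in }D.
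\eeq
We write $\I_0$ for the functional with $D=\R^n$ and $\Lambda=\{(0,1)\}$. It has $w$ as a critical point, and $\I_0(w)=m$. Define
$$S(\Lambda)=\inf_{u\in W^{1,p}(D)}\I_\Lambda(u),\qquad S^*=\sup_{\Lambda\in\cG_{k,l}}S(\Lambda).$$

\begin{theorem}\label{T3.1}
There are $L,\delta,\delta_1>0$, depending only on $n,p,q$, with the following property.
Given $R\ge1/\delta_1$ and $0<\tau\le\delta_1$, there is $c_0=c_0(n,p,q,R,\tau)>0$ such that, for $D=\Om/\eps$,
$\eps<\eps_0(n,p,q,R,\tau,\Om)$ and all $k,l$ with $k+l\ge1$ satisfying \eqref{kl}, the supremum $S^*$ is attained.
For every maximizer $\Lambda$, the functional $\I_\Lambda$ has a unique minimizer $u_\Lambda$.
This function solves \eqref{NPD}, and $E(u_\Lambda)=S^*$.
\end{theorem}

\subsection{Strategy of the proof}\label{S3.2}
We first show that $\I_\Lambda$ has only one critical point, which therefore depends continuously on $\Lambda$.
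It follows that the penalty vanishes at any maximizer for which the inequalities \eqref{adm} are strict.
To prove strictness we do not expand $S(\Lambda)$, since the error would grow with $k+l$.
We remove one or two offending peaks and insert them again in an empty part of the domain.
This raises $S$, and the errors involve only the peaks that were moved.

\subsection{Nondegeneracy of the ground state}\label{S3.3}
Let $U$ be $\R^n$ or a ball centred at $0$. Let $\cH(U)$ be the Hilbert space of all $\phi\in H^1_{loc}(U\setminus\{0\})$ with
$$\|\phi\|^2_{\cH(U)}=\int_U\big(|\nabla w|^{p-2}|\nabla\phi|^2+w^{p-2}\phi^2\big)<\infty .$$
Let $A(\xi)=|\xi|^{p-2}\big(\mathrm{Id}+(p-2)|\xi|^{-2}\xi\otimes\xi\big)$ be the derivative of $\xi\mapsto|\xi|^{p-2}\xi$. Then
$$\cQ_U(\phi)=\int_U\big(A(\nabla w)\nabla\phi\cdot\nabla\phi+g'(w)\phi^2\big)$$
is a bounded quadratic form on $\cH(U)$. We use the same symbol for its bilinear form, and omit $U$ when $U=\R^n$.
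By Lemma \ref{L2.1}, the functions $w$, $\p_jw$ and $y\cdot\nabla w$ belong to $\cH$.

\begin{lemma}\label{L3.1}
For a ball $B$ centred at $0$, the embedding $\cH(B)\subset L^2(B)$ is compact.
The set $\mathcal D$ of functions in $C_c^\infty(\R^n)$ that are constant near $0$ is dense in $\cH$.
\end{lemma}

\begin{proof}
In $B$ the weight $|\nabla w|^{p-2}$ is comparable to $r^b$, where $b=\frac{p-2}{p-1}<1$.
Since $r^{-bn}\in L^1(B)$, H\"older's inequality gives $\cH(B)\subset W^{1,s}(B\setminus\{0\})=W^{1,s}(B)$ for $s=\frac{2n}{n+1}$.
This space embeds compactly in $L^2(B)$.

Let $\phi\in\cH$. As $|\nabla w|$ is comparable to $w$ at infinity, we may cut off $\phi$ there.
Let $c_r$ be the mean of $\phi$ on $B_{2r}\setminus B_r$, and put $\phi_r=c_r+\zeta_r(\phi-c_r)$,
where $\zeta_r=0$ in $B_r$, $\zeta_r=1$ outside $B_{2r}$, and $|\nabla\zeta_r|\le C/r$.
The Poincar\'e inequality on the annulus gives $\|\phi_r\|_{\cH(B_{2r})}\le C\|\phi\|_{\cH(B_{2r})}\to0$ as $r\to0$.
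Thus $\phi_r\to\phi$ in $\cH$, and it remains to mollify.
\end{proof}

\begin{lemma}\label{L3.2}
If $\phi\in\cH$, $\int w^{q-1}\phi=0$ and $\cQ(\phi)\le0$, then $\phi=b\cdot\nabla w$ for some $b\in\R^n$.
\end{lemma}

\begin{proof}
For $\chi\in\mathcal D$, the quotient \eqref{quot} at $w+t\chi$ is smooth in $t$ near $0$, because $\nabla w\ne0$ on the support of $\nabla\chi$.
Its second derivative at $0$ is nonnegative, which means
$$\cQ(\chi)+(q-p)\Big(\int w^{q-1}\chi\Big)^2\Big/\int w^q\ \ge0 .$$
By density this holds on $\cH$. The Cauchy--Schwarz inequality for this nonnegative form shows that, for $\phi\in\cH$,
\beq\label{ker}
\textstyle\int w^{q-1}\phi=0\ \text{ and }\ \cQ(\phi)\le0\quad\Longrightarrow\quad\cQ(\phi,\cdot)=0 .
\eeq
We also have, for all $\chi\in\cH$,
\beq\label{ids}
\begin{gathered}
\cQ(w,\chi)=-(q-p)\int w^{q-1}\chi,\\
\cQ(\p_jw,\chi)=0,\qquad\cQ(y\cdot\nabla w,\chi)=-p\int g(w)\chi .
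\end{gathered}
\eeq
It is enough to check these for $\chi\in\mathcal D$. The first follows from \eqref{GS}.
The other two follow by differentiating in $t$ the weak equations satisfied by $w(y+te_j)$ and by $w(ty)$.

Let $\phi$ be as in the lemma. By \eqref{ker} it solves the linearized equation, so it is smooth away from $0$.
Let $Y$ be a nonconstant spherical harmonic, with eigenvalue $\lambda\ge n-1$, and let $f(r)=\int_{S^{n-1}}\phi(r\xi)Y(\xi)\,d\xi$.
With $\mu(r)=r^{n-3}|w'|^{p-2}$ we have
$$-(p-1)(r^2\mu f')'+\lambda\mu f+r^{n-1}g'(w)f=0,\qquad\int_0^\infty\mu f^2dr<\infty,$$
where the integral is controlled by the angular part of $\nabla\phi$.
The positive function $v=-w'$ solves the same equation with $\lambda=n-1$.
Multiply the two equations by $\zeta^2f$ and $\zeta^2f^2/v$ respectively, with $\zeta\in C_c^\infty(0,\infty)$, and subtract. This gives
$$(p-1)\int r^2\mu v^2\big|(\zeta f/v)'\big|^2+(\lambda-n+1)\int\mu\zeta^2f^2=(p-1)\int r^2\mu|\zeta'|^2f^2 .$$
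Take $\zeta=1$ on $[s,1/s]$ with $|\zeta'|\le C/r$, and let $s\to0$. The right side tends to $0$.
Hence $f$ is a multiple of $v$, and $f=0$ if $\lambda>n-1$.
So $\phi_0=\phi-b\cdot\nabla w$ is radial for some $b\in\R^n$.

We have $\cQ(\phi_0,\cdot)=0$, and \eqref{ids} gives $\int w^{q-1}\phi_0=\int w^{p-1}\phi_0=0$.
Suppose that $\phi_0\ne0$. It solves a regular linear second order ODE on $(0,\infty)$, so its zeros there are simple.
By orthogonality it has a zero $r_1$. If this were the only one, then
$w^{p-1}\big(w^{q-p}-w(r_1)^{q-p}\big)\phi_0$ would have one sign and zero integral, which is impossible.
So there are two zeros $r_1<r_2$.
Let $\phi_1,\phi_2\in\cH$ be the products of $\phi_0$ with the indicator functions of $B_{r_1}$ and $B_{r_2}\setminus B_{r_1}$.
Then $\cQ(\phi_i)=\cQ(\phi_0,\phi_i)=0$ and $\cQ(\phi_1,\phi_2)=0$.
Some nontrivial combination of $\phi_1$ and $\phi_2$ is orthogonal to $w^{q-1}$.
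By \eqref{ker} it solves the ODE, yet it vanishes for $r>r_2$. This contradiction shows that $\phi_0=0$.
\end{proof}

\subsection{A convexity property}\label{S3.4}

\begin{lemma}\label{L3.3}
There is $L\ge L_0+2$ such that
$$\cQ_{B_L}(\phi)+L\Big|\int_{B_L}\phi\,\Psi^L\Big|^2>0$$
for all $\phi\in\cH(B_L)$ with $\int_{B_{L_0}}\phi^2>0$.
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $L_j\to\infty$ and $\phi_j$ with $\int_{B_{L_0}}\phi_j^2=1$.
By \eqref{t0}, $g'(w)\ge\frac{p-1}2w^{p-2}$ outside $B_{L_0}$.
Hence $\|\phi_j\|_{\cH(B_{L_j})}\le C$ and $\int\phi_j\Psi^{L_j}\to0$.
By Lemma \ref{L3.1}, a subsequence converges to some $\phi\in\cH$, weakly in $\cH(B)$ and strongly in $L^2(B)$ for each ball $B$ centred at $0$.
Then $\phi\ne0$, and $\cQ(\phi)\le0$ by lower semicontinuity. Since
$$\int_{B_{L_j}\setminus B_r}|\phi_j\Psi^{L_j}|\le C\Big(\int_{|y|>r}(1+|y|^2)w^{2q-p}\Big)^{1/2},$$
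we also get $\int w^{q-1}\phi=0$ and $\int y\,w^{q-1}\phi=0$. Lemma \ref{L3.2} gives $\phi=b\cdot\nabla w$.
But then $0=\int y\,w^{q-1}\phi=-\frac bq\int w^q$, so $\phi=0$, a contradiction.
\end{proof}

From now on $L$ is this constant.

\section{The inner problem}\label{S4}

\subsection{A priori estimates}\label{S4.1}
The critical points of $\I_\Lambda$ are the solutions $u\in W^{1,p}(D)$ of
\beq\label{EL}
-\Delta_pu+|u|^{p-2}u=\Phi:=f_\Lambda(y,u)-\sum_i\nabla h\big(Z(u;x_i,a_i)\big)\cdot\Psi_{x_i}.
\eeq

\begin{lemma}\label{L4.1}
Assume \eqref{basic}. Then $\I_\Lambda$ has a minimizer.
Every critical point $u$ is nonnegative and satisfies, for all $y\in\overline D$ and $0<\gamma'<\gamma$,
\beq\label{decay}
\|u\|_{C^{1,\alpha}(\overline D\cap B_1(y))}\le C,\qquad
u(y)+|\nabla u(y)|\le C_{\gamma'}\,e^{-\gamma'\dist(y,X_\Lambda)} .
\eeq
The constants do not depend on $D,\Lambda,R,\tau$ or $\delta$.
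\end{lemma}

\begin{proof}
In the balls $B_L(x_i)$ the function $F_\Lambda$ is Lipschitz in $t$.
Outside them, $\frac1p|t|^p-F_\Lambda$ is convex in $t$ and at least $\frac1{2p}|t|^p$.
So $\I_\Lambda$ is coercive and weakly lower semicontinuous, and it has a minimizer.

In $B_L(x_i)$ we have $f_\Lambda\ge(w_i/2)^{q-1}\ge|\nabla h\cdot\Psi_{x_i}|$, by the choice of $\kappa$.
Hence $0\le\Phi\le M^{p-1}$ in $D$ for a constant $M$.
Testing \eqref{EL} with $u_-$ and $(u-M)_+$ gives $0\le u\le M$. Now (R1) gives the first estimate.

For the second we use exponential weights, in the manner of Agmon.
Suppose that $-\Delta_pu+bu^{p-1}\le0$ in $D\cap B_r(y)$, where $0<b<1$ and $r\ge3$.
Put $s=(p-1)^2$ and $\mu=p-1+s=p(p-1)$.
Test with $\zeta^p(u+t)^s$, where $t>0$ and $\zeta\ge0$ is Lipschitz and vanishes outside $B_r(y)$.
Apply Young's inequality $p\,\xi_1^{p-1}\xi_2\le s\,\xi_1^p+(p-1)^{1-p}\xi_2^p$ with $\xi_1=\zeta|\nabla u|$ and $\xi_2=(u+t)|\nabla\zeta|$,
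and let $t\to0$. The result is
$$b\int_D\zeta^pu^\mu\le(p-1)^{1-p}\int_D|\nabla\zeta|^pu^\mu .$$
For $0<\lambda<b^{1/p}\gamma$ choose $\zeta(z)=e^{-(p-1)\lambda|z-y|}\min\{1,(r-|z-y|)_+\}$.
In $B_{r-1}(y)$ we have $(p-1)^{1-p}|\nabla\zeta|^p=(\lambda/\gamma)^p\zeta^p$, so this part is absorbed on the left.
Together with (R2) we obtain
$$u(y)^\mu\le C\int_{D\cap B_2(y)}u^\mu\le Cr^ne^{-\mu\lambda r}.$$
By \eqref{t0} this applies with $b=\frac12$ and $r=\dist(y,X_\Lambda)-L$. So $u$ is uniformly small far from $X_\Lambda$.
Consequently it applies with any $b<1$ and $r=\dist(y,X_\Lambda)-C_b$. This proves the decay of $u$.
Outside the balls $|\Delta_pu|\le u^{p-1}$, so the decay of $\nabla u$ follows from (R1) applied to $u/\sup_{D\cap B_2(y)}u$.
\end{proof}

\begin{lemma}\label{L4.2}
Consider a sequence of data $(D_j,\Lambda_j,\delta_j)$ satisfying \eqref{basic}, critical points $u_j$, and peaks $(x^j,a^j)\in\Lambda_j$.
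Assume that $\sigma_j\to0$, $\delta_j\to\delta_\infty$, $a^j\to1$, and $\dist(x^j,X_{\Lambda_j}\setminus\{x^j\})\to\infty$.
Assume also that either $d_{x^j}\to\infty$, or $x^j\in\p D_j$ for all $j$.
Take $x^j$ as the origin. Then, along a subsequence,
$$\|u_j-u_\infty\|_{C^1(\overline D_j\cap B_r)}\to0\quad\text{for all }r>0,$$
where $u_\infty$ is a critical point of $\I_0$ with parameter $\delta_\infty$.
\end{lemma}

\begin{proof}
By \eqref{decay}, a subsequence converges locally in $C^1$, after flattening in the boundary case.
The limit $u_\infty$ and its gradient decay exponentially, and we may pass to the limit in \eqref{EL}. This settles the interior case.

In the boundary case, $u_\infty$ solves \eqref{EL} in $\R^n_+$, with $Z=2\Pi_0\int_{\R^n_+}(u_\infty-w)\Psi$.
Extend $u_\infty$ evenly. Then $Z=\int_{\R^n}(u_\infty-w)\Psi$.
Since $\nabla h(Z)$ is parallel to $Z$, we have $\nabla h(Z)\cdot\Pi_0\Psi=\nabla h(Z)\cdot\Psi$.
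Hence the extension is a critical point of $\I_0$.
\end{proof}

\subsection{Uniqueness of the critical point}\label{S4.2}

\begin{theorem}\label{T4.1}
There is $\delta=\delta(n,p,q)>0$ such that, if $\sigma,\tau,1/R\le\delta$, then \eqref{basic} holds and $\I_\Lambda$ has exactly one critical point.
\end{theorem}

\begin{proof}
If not, there are $\delta_j\to0$, data $D_j,\Lambda_j$ with $\sigma_j,\tau_j,1/R_j\le\delta_j$, and critical points $u_j\ne v_j$.

{\it Step 1. Choice of one peak.}
Subtract the two equations \eqref{EL} and test with $u_j-v_j$. We get $\sum_iT_i+T'=0$.
Here $T_i$ is the integral over $D_j\cap B_L(x_i)$, including the $i$-th penalty term, and $T'$ is the integral over the rest of $D_j$.
The gradient terms and the penalty terms are nonnegative, by convexity.
The remaining integrand is positive at every point outside $\bigcup_iB_{L_0}(x_i)$ where $u_j\ne v_j$.
This follows from \eqref{mono} and, in $B_L(x_i)\setminus B_{L_0}(x_i)$, from \eqref{t0} and $J(y)\subset(0,t_0]$.
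Hence $T'\ge0$, and $T_i\ge0$ if $u_j=v_j$ in $D_j\cap B_{L_0}(x_i)$.
In both cases equality forces $u_j=v_j$ in the region concerned.
It follows that for some index $i$,
$$T_i\le0\qquad\text{and}\qquad t_j:=\|u_j-v_j\|_{L^2(D_j\cap B_{L_0}(x_i))}>0 .$$
Take this $x_i$ as the origin. We may assume that $\theta=\theta_{x_i}$ does not depend on $j$.
Put $U_j=D_j\cap B_L$. Let $U=B_L$ if $\theta=1$, and $U=B_L\cap\R^n_+$ if $\theta=\frac12$.

{\it Step 2. Normalization.}
For $\delta=0$ the functional $\I_0$ is strictly convex, so $w$ is its only critical point.
By Lemma \ref{L4.2}, $u_j-w$ and $v_j-w$ tend to $0$ in $C^1(\overline U_j)$.
In particular both moments $Z$ tend to $0$, and eventually lie in the region where $h$ is quadratic.
Set $\phi_j=(u_j-v_j)/t_j$, $s_j=|\nabla u_j|+|\nabla v_j|$, and
$$\mathcal A_j=t_j^{-1}\big(|\nabla u_j|^{p-2}\nabla u_j-|\nabla v_j|^{p-2}\nabla v_j\big)\cdot\nabla\phi_j\ \ge\ c\,s_j^{p-2}|\nabla\phi_j|^2 ,$$
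where the right side is read as $0$ if $s_j=0$.
In $U_j$, the Lipschitz constant of $f_{\Lambda_j}(y,\cdot)$ is at most $(q-1)w^{q-2}+o(1)$, uniformly in $y$. So $T_i\le0$ yields
\beq\label{quad}
\int_{U_j}\Big(\mathcal A_j+\big(g'(w)-o(1)\big)\phi_j^2\Big)+\frac L\theta\Big|\int_{U_j}\phi_j\Psi_0\Big|^2\le0 .
\eeq
As $g'(w)\ge c$ in $B_L\setminus B_{L_0}$, we deduce that $\int_{U_j}(\mathcal A_j+\phi_j^2)\le C$.

Since $\nabla w\ne0$ away from $0$, the sequence $\phi_j$ is bounded in $H^1(U_j\setminus\overline B_r)$ for each $r>0$.
A subsequence converges weakly in $H^1_{loc}(U\setminus\{0\})$ to some $\phi\in L^2(U)$.
The domains $D_j$ are uniformly Lipschitz, so $\phi_j$ is bounded in $L^s(D_j\cap B_{L-1}\setminus B_r)$ for some $s>2$.
Therefore, after extension by zero, $\phi_j\to\phi$ in $L^2(B_{L-1}\setminus B_r)$ for each $r>0$.

{\it Step 3. No concentration at the top of the peak.}
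By \eqref{EL}, $-\Delta_pu_j+g(w)\to0$ uniformly in $U_j$. As $w(0)>1$, there is $c_1>0$ such that
$-\Delta_pu_j\ge c_1$ in $D_j\cap B_{2r}$ for small $r$ and large $j$.
Test this with $\zeta\phi_j^2$, where $\zeta$ is a cut-off function between $B_r$ and $B_{2r}$:
$$c_1\int_{D_j\cap B_r}\phi_j^2\le2\int_{D_j\cap B_{2r}}s_j^{p-1}|\phi_j||\nabla\phi_j|
+\frac Cr\int_{D_j\cap B_{2r}\setminus B_r}s_j^{p-1}\phi_j^2 .$$
By Step 2 and the Cauchy--Schwarz inequality, the first term on the right is at most $C\sup_{D_j\cap B_{2r}}s_j^{p/2}$.
Moreover $s_j-2|\nabla w|\to0$ uniformly, and $|\nabla w|^{p-1}\le Cr$ in $B_{2r}$. Hence
$$\limsup_{j\to\infty}\int_{D_j\cap B_r}\phi_j^2\le Cr^{\frac p{2(p-1)}}+C\int_{U\cap B_{2r}}\phi^2 ,$$
and the right side tends to $0$ with $r$. Thus $\phi_j\to\phi$ in $L^2(B_{L-1})$, and $\int_{U\cap B_{L_0}}\phi^2=1$.

{\it Step 4. Passage to the limit.}
On compact subsets of $U\setminus\{0\}$ we have $\mathcal A_j=A_j\nabla\phi_j\cdot\nabla\phi_j$, where
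$A_j=\int_0^1A\big(t\nabla u_j+(1-t)\nabla v_j\big)dt\to A(\nabla w)$ uniformly.
Also $\mathcal A_j\ge0$ everywhere, and $g'(w)>0$ outside $B_{L-1}$. By lower semicontinuity, \eqref{quad} gives
$$\int_U\big(A(\nabla w)\nabla\phi\cdot\nabla\phi+g'(w)\phi^2\big)+\frac L\theta\Big|\int_U\phi\Psi_0\Big|^2\le0 .$$
If $\theta=\frac12$, extend $\phi$ evenly, so that $\int_{B_L}\phi\Psi=2\int_U\phi\Psi_0$, and multiply the inequality by $2$.
In both cases $\phi\in\cH(B_L)$ and $\cQ_{B_L}(\phi)+L|\int_{B_L}\phi\Psi|^2\le0$. This contradicts Lemma \ref{L3.3}.
\end{proof}

We fix this $\delta$ and assume from now on that $\sigma,\tau,1/R\le\delta$.
The critical point is denoted by $u_\Lambda$, and it is the minimizer. In particular $u_\emptyset=0$ and $S(\emptyset)=0$.
Theorem \ref{T4.1} applies to $\I_0$, so
\beq\label{model}
\I_0(u)\ge\I_0(w)=m\qquad\text{for all }u\in W^{1,p}(\R^n),
\eeq
and the limit in Lemma \ref{L4.2} is $w$ when $\delta_j=\delta$. It follows that
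\beq\label{close}
\|u_\Lambda-W_\Lambda\|_{L^\infty(D)}\to0\quad\text{as }\sigma,\tau,1/R\to0,\ \text{ uniformly in }D\text{ and }\Lambda .
\eeq
Indeed, far from $X_\Lambda$ both functions are small by \eqref{decay}, and within a bounded distance of a peak Lemma \ref{L4.2} applies.

In the rest of the paper $D$ is bounded and $\sigma,\tau,1/R\le\delta_1$.
The constant $\delta_1=\delta_1(n,p,q)\le\delta$, which will be decreased twice more, is so small that for all admissible $\Lambda$,
\beq\label{small}
\|u_\Lambda-W_\Lambda\|_{L^\infty(D)}+\tau w(0)+2w(R-2)\le\delta/4 .
\eeq
By \eqref{inact}, we then have $S(\Lambda)=E(u_\Lambda)+\cP_\Lambda(u_\Lambda)$.

\subsection{Vanishing of the penalty}\label{S4.3}

\begin{lemma}\label{L4.3}
The function $S$ is continuous on $\cG_{k,l}$. Let $k+l\ge1$, and let $\Lambda$ be a maximizer for which all the inequalities \eqref{adm} are strict.
Then $\cP_\Lambda(u_\Lambda)=0$ and $u_\Lambda$ solves \eqref{NPD}.
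\end{lemma}

\begin{proof}
If $\Lambda_j\to\Lambda$, then $\{u_{\Lambda_j}\}$ is precompact in $C^1(\overline D)$, and each limit solves \eqref{EL} for $\Lambda$.
By Theorem \ref{T4.1}, $u_{\Lambda_j}\to u_\Lambda$. Hence $S$ is continuous.

Let $\Lambda$ be the maximizer, $u=u_\Lambda$, $(x,a)\in\Lambda$, and $Z=Z(u;x,a)=(z_0,z)\in\R\times T_x$.
Move this peak along a $C^1$ curve $(x(t),a(t))$ with $\dot x(0)=-z$ and $\dot a(0)=-z_0$, keeping $x(t)$ on $\p D$ if $x\in\p D$.
This gives $\Lambda_t\in\cG_{k,l}$ for small $t>0$. Put $u_t=u_{\Lambda_t}$.
Then $u_t\to u$ uniformly, so $|u_t-W_\Lambda|\le\delta$ for small $t$, and $S(\Lambda)\le E(u_t)+\cP_\Lambda(u_t)$ by \eqref{inact}. Therefore
$$0\ge S(\Lambda_t)-S(\Lambda)\ge\cP_{\Lambda_t}(u_t)-\cP_\Lambda(u_t)=t\,\theta_x\nabla h(Z)\cdot\dot Z+o(t),$$
where $\dot Z=\frac d{dt}Z(u;x(t),a(t))\big|_{t=0}$.
In the last equality we used that the derivative of $Z$ in $(x,a)$ is jointly continuous in $(u,x,a)$. Thus $Z\cdot\dot Z\le0$.

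Take $x$ as the origin. The terms of $\dot Z$ in which $\Psi_x$ is differentiated contain the factor $u-aw$. Hence
$$Z\cdot\dot Z=\frac1{\theta_x}\int_D(z_0w-a\,z\cdot\nabla w)(z_0+z\cdot y)\,\psi\,dy+O\big(\|u-aw\|_{L^\infty(D\cap B_L)}\big)|Z|^2 .$$
If $x\in\p D$, the integrand is even in $y_n$, and replacing $D$ by $\R^n_+$ costs $O(\sigma)|Z|^2$.
Up to this error, the first term is in both cases
$$z_0^2\int_{\R^n}w\psi+\frac an|z|^2\int_{\R^n}|y||w'|\psi\ \ge\ c|Z|^2 .$$
By \eqref{close}, the errors are at most $\frac c2|Z|^2$ if $\delta_1$ is small. So $Z=0$.

This holds for every peak. Hence \eqref{EL} reduces to $-\Delta_pu+g(u)=0$.
As $u\ge0$ and $u\not\equiv0$, the strong maximum principle \cite{Va} gives $u>0$.
\end{proof}

\section{Removing and inserting peaks}\label{S5}

We write $\vee$ and $\wedge$ for the pointwise maximum and minimum. For $u,v\ge0$,
\beq\label{latt}
E(u\vee v)=E(u)+E(v)-E(u\wedge v).
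\eeq

\subsection{Removing peaks}\label{S5.1}

\begin{lemma}\label{L5.1}
Let $\Lambda$ be admissible, and let $\Lambda\setminus I$ be obtained by deleting the peaks with indices in a nonempty set $I$. Then
$$S(\Lambda)\le S(\Lambda\setminus I)+E\big(\max_{i\in I}a_iw_i\big).$$
\end{lemma}

\begin{proof}
Let $u=u_{\Lambda\setminus I}$ and $v=\max_{i\in I}a_iw_i$. By \eqref{small}, $|u\vee v-W_\Lambda|\le\delta/4$.
Moreover $u\le\delta/4$ outside $\bigcup_{i\notin I}B_R(x_i)$, and $a_iw_i\le\delta/4$ outside $B_R(x_i)$.
The balls $B_R(x_i)$ are disjoint, so $u\wedge v\le\delta/4\le t_0$ in $D$. By \eqref{t0}, $E(u\wedge v)\ge0$.

Recall that $w(L)\ge2\delta$. In $D\cap B_L(x_i)$ we therefore have $u\vee v=u$ if $i\notin I$, and $u\vee v=a_iw_i$ if $i\in I$.
Hence $\cP_\Lambda(u\vee v)=\cP_{\Lambda\setminus I}(u)$.
Now use $u\vee v$ as a competitor for $S(\Lambda)$, and apply \eqref{inact} and \eqref{latt}.
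\end{proof}

\begin{lemma}\label{L5.2}
Let $\Lambda$ be admissible. There is $c_*=c_*(n,p,q)>0$ such that the following hold.
\begin{itemize}
\item[(a)] If $x_i\in D$, then $E(a_iw_i)\le m(a_i)-c_*w(d_{x_i}+2)^p$.
\item[(b)] If $|x_i-x_j|=2\rho$, $i\neq j$, and the midpoint of $x_i,x_j$ is within distance $1$ of $\overline D$, then
$$E(a_iw_i\vee a_jw_j)\le E(a_iw_i)+E(a_jw_j)-c_*w(\rho+2)^p .$$
\item[(c)] If $x_i\in\p D$, then $E(a_iw_i)\le\frac12m(a_i)+C\sigma$. If $D=\Om/\eps$, then also
$$E(a_iw_i)\le\tfrac m2-\eps\beta H(\eps x_i)+o(\eps),$$
uniformly in $x_i$ and $a_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Outside $D$ we have $a_iw_i\le t_0$, so the energy density of $a_iw_i$ is at least $cw_i^p$ there.
The set $B_{d_{x_i}+2}(x_i)\setminus D$ has measure at least $c$, and (a) follows.

(b) The function $a_iw_i\wedge a_jw_j$ is at most $t_0$. It is at least $\frac12w(\rho+2)$ in the ball of radius $2$ about the midpoint,
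and this ball meets $D$ in a set of measure at least $c$. Apply \eqref{latt} and \eqref{t0}.

(c) Let $x_i=0$ and $a=a_i$, and let $e_a$ be the energy density of $aw$, which decays exponentially. Then
$$E(aw)=\tfrac12m(a)-\int_{\R^{n-1}}\int_0^{\varphi(y')}e_a\,dy_n\,dy'+O(e^{-c/\sigma}).$$
As $|\varphi|\le\sigma|y'|^2$, the first claim follows.
If $D=\Om/\eps$, then $\eps^{-1}\varphi(y')=\frac12\mathcal Ky'\cdot y'+o(1)$ locally uniformly,
where $\mathcal K$ is the second fundamental form of $\pom$ at $\eps x_i$, with trace $(n-1)H(\eps x_i)$.
By dominated convergence, the double integral equals $\eps\beta(a)H(\eps x_i)+o(\eps)$, where
$$\beta(a)=\frac12\int_{\R^{n-1}}e_a(y',0)|y'|^2dy' .$$
By \eqref{beta}, $\beta(1)=\beta$. Since $|\beta(a)-\beta|\le C|a-1|$ and $m(a)\le m-c(a-1)^2$, the second claim follows.
\end{proof}

If $\Lambda$ has interior peaks, let $\rho(\Lambda)$ be the least of the numbers $d_{x_i}$ and $\frac12|x_i-x_j|$, $i\ne j$,
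taken over the interior peaks only. If it is attained by a pair, the midpoint of this pair lies in $\overline D$.
So by Lemmas \ref{L5.1} and \ref{L5.2} there is a set $I$ of one or two interior peaks such that
\beq\label{rem}
S(\Lambda)\le S(\Lambda\setminus I)+|I|\,m-c_*w(\rho(\Lambda)+2)^p .
\eeq

\subsection{Inserting a peak}\label{S5.2}
For $0<\gamma'<\gamma$ we write $\omega(\rho)=Ce^{-p\gamma'\rho}$, with a large constant $C=C(n,p,q,\gamma')$.

\begin{lemma}\label{L5.3}
Let $\Lambda'$ be admissible, $\rho\ge R$, $x\in\overline D$ and $\dist(x,X_{\Lambda'})\ge2\rho$. Put $\Lambda=\Lambda'\cup\{(x,1)\}$.
\begin{itemize}
\item[(a)] If $d_x\ge\rho$, then $S(\Lambda)\ge S(\Lambda')+m-\omega(\rho)$.
\item[(b)] If $x\in\p D$ and $\rho\le\sigma^{-1/4}$, then $S(\Lambda)\ge S(\Lambda')+\frac m2-C\sigma-\omega(\rho)$.
\item[(c)] If in (b) we have $D=\Om/\eps$, $\eps\to0$ and $\rho\to\infty$, then
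$$S(\Lambda)\ge S(\Lambda')+\tfrac m2-\eps\beta H(\eps x)-o(\eps)-\omega(\rho).$$
\end{itemize}
\end{lemma}

\begin{proof}
In each case $\Lambda$ is admissible. Take $x$ as the origin and let $u=u_\Lambda$.
Put $u_1=\zeta_1u$ and $u_2=\zeta_2u$, where
$$\zeta_1=\min\{1,(\rho-1-|y|)_+\},\qquad\zeta_2=\min\{1,(|y|-\rho+1)_+\}.$$
The annulus $B_\rho\setminus B_{\rho-2}$ is at distance at least $\rho-2$ from $X_\Lambda$.
By \eqref{decay}, used with a rate between $\gamma'$ and $\gamma$, we have $E(u)\ge E(u_1)+E(u_2)-\omega(\rho)$.
By \eqref{small}, $|u_1-w|\le\delta/4$ and $|u_2-W_{\Lambda'}|\le\delta/4$ in $D$.
Finally $\cP_\Lambda(u)=\cP_{\Lambda'}(u_2)+\theta_xh(Z)$, where $Z=Z(u;0,1)=Z(u_1;0,1)$. Hence \eqref{inact} gives
\beq\label{split}
S(\Lambda)\ge S(\Lambda')+E(u_1)+\theta_xh(Z)-\omega(\rho).
\eeq
In case (a), extend $u_1$ by zero. Then $E(u_1)+h(Z)=\I_0(u_1)\ge m$ by \eqref{model}, which proves (a).

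In case (b), put $v(y)=u_1(y',y_n+\varphi(y'))$ for $y_n\ge0$, where $u_1=0$ outside $B_\rho$, and extend $v$ evenly.
For $|y'|\le\rho$ we have $|\varphi|\le\sigma^{1/2}$. So $|v-w|\le\delta$ in $\R^n$ if $\delta_1$ is small.
By \eqref{inact} and \eqref{model},
\beq\label{half}
E_{\R^n_+}(v)+\tfrac12h(\tilde Z)\ge\tfrac m2,\qquad\text{where}\ \ \tilde Z=\int_{\R^n}(v-w)\Psi .
\eeq
The change of variables preserves volume, and moves the points of $B_{L+1}$ by $O(\sigma)$. Thus $|\tilde Z-Z|\le C\sigma$, and
\beq\label{flat}
E(u_1)-E_{\R^n_+}(v)=\frac1p\int_{\R^n_+}\Big(\big|\nabla v-\p_nv\,(\nabla\varphi,0)\big|^p-|\nabla v|^p\Big).
\eeq
By \eqref{decay} and $|\nabla\varphi|\le\sigma|y'|$, the integrand is bounded by $C\sigma e^{-c|y|}$.
As $h$ is Lipschitz, (b) follows from \eqref{split}--\eqref{flat}.

For (c), it suffices to argue along subsequences on which $\eps x\to Q\in\pom$ and $\eps^{-1}\nabla\varphi(y')\to\mathcal Ky'$,
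where $\mathcal K$ has trace $(n-1)H(Q)$.
By Lemma \ref{L4.2} and Theorem \ref{T4.1}, $v\to w$ in $C^1_{loc}(\overline{\R^n_+})$.
So $Z,\tilde Z\to0$, and $h(Z)-h(\tilde Z)=o(\eps)$.
By dominated convergence, \eqref{flat} divided by $\eps$ tends to
$$-\int_{\R^n_+}|w'|^p\,\frac{y_n\,\mathcal Ky'\cdot y'}{|y|^2}\,dy=-H(Q)\int_{\R^n_+}|w'|^p\,\frac{y_n|y'|^2}{|y|^2}\,dy=-\beta H(Q).$$
The last equality uses polar coordinates and $\int_0^{\pi/2}\cos s\,\sin^ns\,ds=\frac1{n+1}$. This proves (c).
\end{proof}

\section{Proof of Theorems \ref{T3.1} and \ref{T1.1}}\label{S6}

Fix $R$ and $\tau$, and let $D=\Om/\eps$, so that $\sigma=C_\Om\eps$. Take $\gamma'=\gamma/2$ in $\omega$, and set
$$b=\min\big\{\tfrac12(m-m(1-\tau)),\ \tfrac12(m-m(1+\tau)),\ c_*w(R+2)^p\big\}>0 .$$
Choose $\rho_2\ge\rho_1\ge R$ such that
\beq\label{rho}
4\omega(\rho_1)<b,\qquad2\omega(\rho_2)<c_*w(2\rho_1+2)^p .
\eeq
Then choose $c_0>0$ with $c_0(4\rho_2)^n<\frac12$ and $c_0(4\rho_1)^{n-1}<\frac12$.
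None of these constants depends on $\Om$. Let $k,l$ satisfy \eqref{kl}, that is, $k\le c_0|D|$ and $l\le c_0|\p D|$.
The smallness conditions on $\eps$ below do not depend on $k$ and $l$.

\smallskip
{\it Step 1. There is always an empty place.}
For small $\eps$, the set $\{x\in D:d_x\ge2\rho_2\}$ has volume at least $\frac12|D|$.
Also, a ball of radius $2\rho_1$ centred on $\p D$ meets $\p D$ in a set of area at most $2(4\rho_1)^{n-1}$.
By the choice of $c_0$ we obtain:
\begin{itemize}
\item[(V1)] given at most $k$ points of $D$, some $x\in D$ is at distance at least $2\rho_2$ from them and from $\p D$;
\item[(V2)] given at most $l$ points of $\p D$, some $x\in\p D$ is at distance at least $2\rho_1$ from them.
\end{itemize}
In particular $\cG_{k,l}\ne\emptyset$. As $S$ is continuous, it has a maximizer. Let $\Lambda$ be any maximizer.

\smallskip
{\it Step 2. Interior peaks.}
Assume $k\ge1$. Remove the set $I$ in \eqref{rem}, and insert $|I|$ interior peaks one after the other,
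using (V1) and Lemma \ref{L5.3}(a) with $\rho=\rho_2$.
The new configuration belongs to $\cG_{k,l}$, so its level is at most $S(\Lambda)$. Hence
\beq\label{int}
c_*w(\rho(\Lambda)+2)^p\le2\omega(\rho_2).
\eeq
By \eqref{rho}, $\rho(\Lambda)>2\rho_1\ge2R$.
Thus every interior peak is at distance more than $2\rho_1$ from $\p D$ and from all other peaks.

In the same way, removing and reinserting a single interior peak $(x_i,a_i)$ gives $m-m(a_i)\le\omega(\rho_2)<b$. Hence $|a_i-1|<\tau$.

\smallskip
{\it Step 3. Boundary peaks.}
Suppose that $|a_i-1|=\tau$ for a boundary peak, or that $|x_i-x_j|=2R$ for two boundary peaks.
Let $I=\{i\}$ or $I=\{i,j\}$ accordingly. In the second case the midpoint is within distance $C\sigma R^2\le1$ of $\p D$.
By Lemmas \ref{L5.1} and \ref{L5.2},
$$S(\Lambda)\le S(\Lambda\setminus I)+|I|\tfrac m2+C\sigma-b .$$
By (V2) and Step 2, we may insert $|I|$ boundary peaks into $\Lambda\setminus I$, using Lemma \ref{L5.3}(b) with $\rho=\rho_1$. This gives
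$$S^*\ge S(\Lambda\setminus I)+|I|\tfrac m2-C\sigma-2\omega(\rho_1)\ge S(\Lambda)+\tfrac b2-C\sigma,$$
which is impossible for small $\eps$.

\smallskip
{\it Step 4. Conclusion.}
By Steps 2 and 3, all the inequalities \eqref{adm} are strict. Lemma \ref{L4.3} now completes the proof of Theorem \ref{T3.1}.

To deduce Theorem \ref{T1.1}, fix $y\in D$. All peaks except a nearest one are at distance at least $R$ from $y$,
and at most $Cj^n$ of them lie in $B_{(j+1)R}(y)$. Therefore
$$0\le\sum_iw_i-W_\Lambda\le C\sum_{j\ge1}j^nw(jR),$$
and the right side tends to $0$ as $R\to\infty$.
In view of \eqref{close}, we can choose $R\ge1/\eta$ and $\tau$, depending only on $n,p,q,\eta$,
such that $|u_\Lambda-\sum_iw_i|\le\eta$ for small $\eps$.
Then $u=u_\Lambda(\cdot/\eps)$ is the required solution, and its peaks are the points $\eps x_i$. \qed

\section{Proof of Theorems \ref{T1.2} and \ref{T1.3}}\label{S7}

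Throughout this section $\Lambda$ is the maximizer from Section \ref{S6}. We use repeatedly that
$\log w(\rho)=-(\gamma+o(1))\rho$ as $\rho\to\infty$, by Lemma \ref{L2.1}.
To obtain sharp constants, we rearrange all the peaks in one small cell.

\subsection{A packing lemma}\label{S7.1}
A set is {\it $s$-separated} if its points have mutual Euclidean distances at least $s$.
Let $N_d(T)$ be the largest size of a $2$-separated subset of $[0,T]^d$. Then $\Theta_d=\lim_{T\to\infty}T^{-d}N_d(T)$.
Let $\Sigma=\R^n$ and $d=n$, or $\Sigma=\pom$ and $d=n-1$. We write $|\cdot|$ for $d$-dimensional measure.
Part (a) below is classical.

\begin{lemma}\label{L7.1}
{\rm(a)} If $F\subset\Sigma$ is compact, a $2r$-separated subset of $F$ has at most $(\Theta_d|F|+o(1))r^{-d}$ points, as $r\to0$.

{\rm(b)} Let $U\subset\Sigma$ be nonempty, bounded and relatively open, and let $0<\mu<1$. There are $M,r_0>0$ such that the following holds.
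If $r<r_0$ and $Y\subset\Sigma$ has at most $\mu\Theta_d|U|r^{-d}$ points,
then there is $V\subset U$, of diameter at most $Mr$, such that $j:=\#(Y\cap V)\le M$ and
$V$ contains a $2r$-separated set of $j+2$ points at distance at least $2r$ from $\Sigma\setminus V$.
\end{lemma}

\begin{proof}
Fix $\lambda>1$. We can cover $\Sigma$ by charts that are $\lambda$-bi-Lipschitz for the Euclidean distance.
Call the image of a closed cube under such a chart a piece.

(a) Cover $F$ by finitely many pieces of total measure at most $|F|+\lambda-1$.
A piece coming from a cube of side $s$ has measure at least $(s/\lambda)^d$, and contains at most $N_d(\lambda s/r)$ points of the set.
Sum over the pieces, let $r\to0$, and then let $\lambda\to1$.

(b) The set $U$ contains finitely many disjoint pieces of total measure at least $|U|/\lambda$.
Divide their cubes into open cubes of side $\lambda Tr$, discarding the remainders, and call the images cells.
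For small $r$ there are at least $\lambda^{-2d-2}|U|(Tr)^{-d}$ cells.
So some cell $V$ contains $j\le\mu\lambda^{2d+2}\Theta_dT^d$ points of $Y$.
For small $r$, every cell $V$ contains a $2r$-separated set of $N_d(T-4)$ points at distance at least $2r$ from $\Sigma\setminus V$.
It remains to choose $\lambda$ with $\mu\lambda^{2d+2}<1$, and then $T$ so large that $N_d(T-4)\ge\mu\lambda^{2d+2}\Theta_dT^d+2$.
\end{proof}

\subsection{Proof of Theorem \ref{T1.2}}\label{S7.2}
Note that $\eps\rho(\Lambda)=\varrho(P_1,\dots,P_k)\le\varrho_k$. By passing to subsequences, it is enough to treat two cases.

{\it Case 1: $k$ is constant and $l=0$.}
Apply \eqref{rem}, and then remove the other peaks one at a time. This gives $S^*\le km-c_*w(\rho(\Lambda)+2)^p$.
Next, start from the empty configuration and insert peaks at the centres of an optimal packing.
By Lemma \ref{L5.3}(a), $S^*\ge km-k\,\omega(\varrho_k/\eps)$.
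Taking logarithms, we get $\liminf\eps\rho(\Lambda)/\varrho_k\ge\gamma'/\gamma$. Now let $\gamma'\to\gamma$.

{\it Case 2: $k\to\infty$.}
Put $\bar r=(\Theta_n|\Om|/k)^{1/n}$. Then $\bar r\to0$ and $\bar r/\eps\to\infty$, and Lemma \ref{L7.1}(a) gives $\varrho_k\le(1+o(1))\bar r$.
Fix $\lambda\in(0,1)$ and let $r=\lambda\bar r$.
Let $I$ be as in \eqref{rem}. Apply Lemma \ref{L7.1}(b) with $U=\Om$, $\mu=\lambda^n$, and $Y$ the set of interior peaks not in $I$.

Remove $I$, and then remove the $j$ remaining peaks in $V/\eps$ one at a time. The resulting configuration $\Lambda'$ satisfies
$$S(\Lambda)\le S(\Lambda')+(j+|I|)m-c_*w(\rho(\Lambda)+2)^p .$$
Now insert peaks at $j+|I|$ of the points given by Lemma \ref{L7.1}(b), dilated by $1/\eps$.
Lemma \ref{L5.3}(a) applies with $\rho=r/\eps$, because $\p D$ and all peaks of $\Lambda'$ lie outside $V/\eps$.
Since $\Lambda$ is a maximizer,
$$c_*w(\rho(\Lambda)+2)^p\le(M+2)\,\omega(r/\eps).$$
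Thus $\liminf\eps\rho(\Lambda)/\bar r\ge\lambda\gamma'/\gamma$. Letting $\lambda\to1$ and $\gamma'\to\gamma$,
we find that $\eps\rho(\Lambda)$ and $\varrho_k$ are both $(1+o(1))\bar r$.

By Lemma \ref{L7.1}(a), it follows that $\limsup\frac1k\#\{i:P_i\in F\}\le|F|/|\Om|$ for every compact set $F$.
Applying this to closed neighbourhoods of compact sets, we see that any weak limit of $\frac1k\sum\delta_{P_i}$ is at most $dx/|\Om|$ on $\overline\Om$.
Both are probability measures, so they are equal. \qed

\subsection{Proof of Theorem \ref{T1.3}}\label{S7.3}
Since $k(\eps|\log\eps|)^n\to0$, property (V1) holds with $\rho_2=N|\log\eps|$, for any fixed $N$ and small $\eps$.
If $k\ge1$, then \eqref{int} holds with this $\rho_2$, and so $\rho(\Lambda)/|\log\eps|\to\infty$.
Hence the interior peaks never obstruct the insertion of a boundary peak with $\rho=O(|\log\eps|)$.
For such $\rho$ we also have $\rho\le\sigma^{-1/4}$, and Lemma \ref{L5.2}(b) applies to two boundary peaks at distance $2\rho$.

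{\it Proof of {\rm(i)}.}
Fix $s>H_t$ and let $U=\{H<s\}$, so that $|U|>t$.
Choose $\lambda>1$ with $\lambda^{n-1}t<|U|$, and $\gamma'<\gamma$ with $\lambda\gamma'>\gamma$. Put $r=\lambda r_\eps$.
Then $\omega(r/\eps)=o(\eps)$, and $l\le\mu\Theta_{n-1}|U|r^{1-n}$ for some fixed $\mu<1$ and all small $\eps$.

Let $I$ be any set of one or two boundary peaks. Apply Lemma \ref{L7.1}(b), with $Y$ the set of the other boundary peaks.
As in \S\ref{S7.2}, remove $I$ and the $j$ remaining peaks in $V/\eps$, and insert $j+|I|$ new peaks in $V/\eps$.
On $V$ we have $H=H_V+o(1)$ for a number $H_V<s$.
By Lemmas \ref{L5.1} and \ref{L5.2}(c), each of the $j$ removals lowers the level by at most $\frac m2-\eps\beta H_V+o(\eps)$.
By Lemma \ref{L5.3}(c), each insertion raises it by at least $\frac m2-\eps\beta H_V-o(\eps)$.
Since $j\le M$ and $\Lambda$ is a maximizer,
\beq\label{chem}
E\big(\max_{i\in I}a_iw_i\big)\ge|I|\big(\tfrac m2-\eps\beta s\big)-o(\eps).
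\eeq

Let $I$ consist of the boundary peak where $H$ is largest.
As $\beta>0$, \eqref{chem} and Lemma \ref{L5.2}(c) give $\max_jH(Q_j)\le s+o(1)$. Letting $s\to H_t$, we obtain the first estimate.

Next let $I$ be a closest pair of boundary peaks, at distance $2\rho$ in $D$. We may assume that $\rho\le r_\eps/\eps$.
Then \eqref{chem} and Lemma \ref{L5.2}(b),(c) give $w(\rho+2)^p\le C\eps$.
Hence $\rho\ge(1-o(1))|\log\eps|/(p\gamma)$, which is the second estimate.

Suppose that $t>0$ and $|\{H=H_t\}|=0$, so that $|\{H\le H_t\}|=t$.
Any weak limit of $\frac1l\sum\delta_{Q_j}$ is a probability measure carried by $\{H\le H_t\}$.
By the second estimate and Lemma \ref{L7.1}(a), it is at most $1/t$ times the area measure.
So it is the normalized area measure on this set.

{\it Proof of {\rm(ii)}.}
Put $\bar r=(\Theta_{n-1}|\pom|/l)^{1/(n-1)}$. Then $\bar r\le(1+o(1))r_\eps$ and $\bar r/\eps\to\infty$.
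Let $I$ be a closest pair of boundary peaks, at distance $2\rho$ in $D$. By Lemma \ref{L7.1}(a), $\eps\rho\le(1+o(1))\bar r$.

Fix $\lambda\in(0,1)$. Repeat the rearrangement above with $U=\pom$ and $r=\lambda\bar r$, now using Lemma \ref{L5.3}(b). It gives
$$c_*w(\rho+2)^p\le C\eps+(M+2)\,\omega(r/\eps)\le Ce^{-p\gamma'r/\eps},$$
where the last inequality holds because $r\le r_\eps$ for small $\eps$.
Thus $\liminf\eps\rho/\bar r\ge\lambda\gamma'/\gamma$. Letting $\lambda\to1$ and $\gamma'\to\gamma$, we get $\eps\rho=(1+o(1))\bar r$.
The convergence of $\frac1l\sum\delta_{Q_j}$ now follows from Lemma \ref{L7.1}(a), as in \S\ref{S7.2}. \qed

\end{document}
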